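\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\dir}{\bullet}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tex}{T_{\mathrm{ex}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\title[A short proof for a degenerate avoided-crossing]{A short proof of the local scattering formula for a degenerate avoided-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

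\begin{document}

\begin{abstract}
A short proof is given of Higuchi's formula for the local scattering matrix of a $2\times2$ first order semiclassical system at an avoided-crossing of contact order $m$, in the whole non-coupled regime $\e h^{-m/(m+1)}\ll1$. The system is integrated outward from the crossing point. Its Volterra equation, iterated once, then has a diagonal kernel whose absolute value is already small enough, and Gronwall's inequality gives the formula. Vanishing couplings and non-Hermitian symbols are included.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This note concerns the one-dimensional system
\begin{equation}\label{eq:System}
Pw:=\begin{pmatrix}hD_x+V_1(x)&\e\\ \e&hD_x+V_2(x)\end{pmatrix}w=0,\qquad D_x=-i\frac d{dx},
\end{equation}
in which both $\e>0$ and $h>0$ are small. When $V_1=-V_2$ is linear, it is the model of Landau and Zener \cite{La,Ze}. Colin de Verdi\`ere, Lombardi and Pollet \cite{CLP} recast the Landau--Zener formula as a statement about a microlocal object, the local scattering matrix at a transversal crossing of the curves $\xi+V_j(x)=0$. See also \cite{WZ} for transversal crossings with $\e^2\ll h$.

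If the curves have a contact of order $m\ge2$, the relevant parameter is $\e h^{-m/(m+1)}$. Watanabe \cite{Wa} treated the coupled regime, where it is large. Higuchi \cite{Hi} computed the local scattering matrix in the non-coupled regime, where it is small. His proof sums a series of successive approximations in weighted $C^1$-spaces, following a construction for matrix Schr\"odinger operators \cite{FMW,AFH}.

Our purpose is to prove the results of \cite{Hi} by a more elementary argument, which uses no series, no weighted space and no normal form.

\subsection{Assumptions and main result}\label{Sec:Result}
Let $I=]x_\ell,x_r[$ be a bounded interval containing $0$. The problem being local, we take all coefficients smooth on a neighborhood of $\bar I$.

\begin{condition}\label{C1}
$V_1$ and $V_2$ are real. The only zero of $Q:=V_1-V_2$ in $\bar I$ is $x=0$, and it has finite order $m\ge1$.
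\end{condition}

We use the notation
\[
\mu_k=\e h^{-\frac k{k+1}},\qquad \dl=h^{\frac1{m+1}},\qquad
\phi(x)=\int_0^xQ(y)\,dy,\qquad u_j(x)=\exp\Bigl(-\frac ih\int_0^xV_j(y)\,dy\Bigr),
\]
\[
s=\sgn Q^{(m)}(0),\qquad \lambda=\Bigl(\frac{(m+1)!}{|Q^{(m)}(0)|}\Bigr)^{\frac1{m+1}}.
\]
The curves $\Gamma_j=\{(x,-V_j(x));\,x\in I\}$ meet only at $\rho_0=(0,-V_1(0))$. Removing this point from $\Gamma=\Gamma_1\cup\Gamma_2$ leaves four branches, $\gamma_{j,\ell}=\Gamma_j\cap\{x<0\}$ and $\gamma_{j,r}=\Gamma_j\cap\{x>0\}$. Only their germs at $\rho_0$ matter below.

Let $f_{j,\dir}$ be a microlocal solution near $\gamma_{j,\dir}$ for $j=1,2$ and $\dir=\ell,r$ (the terminology is recalled in Subsection~\ref{Sec:Term}). We call this tuple \emph{normalized} if its members are smooth and
\begin{equation}\label{eq:normal}
f_{1,\dir}=u_1\begin{pmatrix}1+\ord(\mu_1^2)\\ \ord(\e)\end{pmatrix},\qquad
f_{2,\dir}=u_2\begin{pmatrix}\ord(\e)\\ 1+\ord(\mu_1^2)\end{pmatrix},
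\end{equation}
locally uniformly in $x<0$ for $\dir=\ell$, and in $x>0$ for $\dir=r$. The \emph{local scattering matrix} $T=(t_{jk})$ is defined by requiring that, for every microlocal solution $\psi$ near $\rho_0$,
\begin{equation}\label{eq:DefT}
\psi\equiv\alpha_{j,\dir}f_{j,\dir}\ \text{ near }\gamma_{j,\dir},\qquad
\begin{pmatrix}\alpha_{1,r}\\ \alpha_{2,r}\end{pmatrix}=T\begin{pmatrix}\alpha_{1,\ell}\\ \alpha_{2,\ell}\end{pmatrix}.
\end{equation}
That this definition makes sense is part of what we prove. It determines the $\alpha_{j,\dir}$ and $T$ modulo $\ord(h^\infty)$, and statements about $T$ refer to a suitable representative. Constants may depend on those in \eqref{eq:normal}.

\begin{theorem}[{\cite[Theorem 1]{Hi}}]\label{thm:1}
Let Condition~\ref{C1} hold with $m\ge2$. There are $h_0,\mu^0>0$ such that, for $0<h<h_0$ and $0<\mu_m<\mu^0$, normalized tuples exist, and each of them defines a matrix $T$ satisfying uniformly
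\[
T=\begin{pmatrix}1+\ord(\mu_m^2)&-i\mu_m\bigl(\omega_m(h)+\ord(\mu_m^2)\bigr)\\[2pt]
-i\mu_m\bigl(\overline{\omega_m(h)}+\ord(\mu_m^2)\bigr)&1+\ord(\mu_m^2)\end{pmatrix}.
\]
Here, with $\bm\Gamma$ the Gamma function,
\begin{equation}\label{eq:omega}
\omega_m(h)=2\eta_m\lambda\,\bm\Gamma\Bigl(\frac{m+2}{m+1}\Bigr)+\ord(\dl),\qquad
\eta_m=\begin{cases}\cos\frac\pi{2(m+1)}&(m\text{ even}),\\[2pt] \exp\frac{is\pi}{2(m+1)}&(m\text{ odd}).\end{cases}
\end{equation}
For odd $m$ the remainder in \eqref{eq:omega} is $\ord(\dl^2)$. For a suitable normalized tuple, $T$ is unitary.
\end{theorem}

Theorem 1 of \cite{Hi} has $\ord(\mu_m)$ inside the off-diagonal parentheses. The sharper form above is the one in Theorem 2 of that paper.

\subsection{Comparison with other studies}
The idea of the proof fits in a few lines. The substitution $w=\diag(u_1,u_2)c$ turns \eqref{eq:System} into $c'=Ac$, where $A$ is off-diagonal and skew-Hermitian, with entries $\frac\e{ih}e^{\pm i\phi/h}$. Let $M$ be the unitary fundamental matrix which equals $\Id$ \emph{at the crossing point}. Then
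\begin{equation}\label{eq:idea}
M(x)=\Id+\int_0^xA+\int_0^x\Bigl(\int_y^xA\Bigr)A(y)M(y)\,dy.
\end{equation}
The inner integral runs away from the stationary point, so it is $\ord(\e\max(|y|,\dl)^{-m})$. The last term is therefore at most
\[
C\,\frac{\e^2}h\int_\R\frac{dy}{\max(|y|,\dl)^m}=C'\mu_m^2 .
\]
Since also $\int_0^xA=\ord(\mu_m)$, we get $M(x_r)M(x_\ell)^*=\Id+\int_IA+\ord(\mu_m^2)$.

If one starts from $x_\ell$ instead, the inner integral passes through the stationary point, and the same estimate gives only $\mu_m^2/\dl$. This loss is what the weighted norms of \cite{Hi} overcome. Higuchi and Watanabe \cite{HW} also proceed by successive approximations. Higuchi, Louatron and Taira \cite{HLT} treat general pseudodifferential systems, which we do not, for $\e=h$. They use a normal form and a Neumann series started on the incoming side.

The individual tools here are classical. Identities like \eqref{eq:idea} are used in asymptotic integration \cite{HL,EG} and in averaging \cite[Lemma 1]{BFGY}. The first order term is the weak coupling approximation of the physics literature; see e.g.\ \cite{LS}. From \cite{Hi} we keep the cut-off of the coupling, the two bases of exact solutions, and the idea of comparing a microlocal solution with an exact one through a quasi-mode. Our contribution is the choice of base point, together with the observation that the kernel in \eqref{eq:idea} is diagonal. We also obtain the microlocal statements from a single cut-off lemma, and unitarity from a conservation law. No result of \cite{Hi} is used.

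\subsection{Microlocal terminology}\label{Sec:Term}
All estimates are uniform in the coupling parameters. We extend the coefficients to functions in $C_c^\infty(\R)$, and extend solutions on $I$ by zero. This changes nothing over $I$.

A family of functions (or numbers) is \emph{tempered} if its $L^2$-norm (or modulus) is $\ord(h^{-N})$ for some $N$. Let $q^w$ denote the $h$-Weyl quantization of a scalar symbol $q\in C_c^\infty(T^*\R)$. We write $v\equiv0$ near $\rho$ if $\|q^wv\|_{L^2}=\ord(h^\infty)$ for some $q$ with $q(\rho)\ne0$. Near a set means near each of its points. A \emph{microlocal solution} is a tempered $\psi$ with $P\psi\equiv0$.

We need only the following consequences of the symbolic calculus \cite{DS,Zw}. In them $v$ is tempered, or is $P$ applied to a tempered family, and $J$ is an open interval with $\bar J\subset I$.
\begin{itemize}
\item[(M1)] If $v\equiv0$ near $\supp q\cap(\bar J\times\R)$, then $q^wv=\ord(h^\infty)$ in $L^2(J)$. If $v\equiv0$ near $\supp dq\cap(\bar J\times\R)$, the same holds for $[P,q^w]v$.
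\item[(M2)] $q^wv\equiv v$ in the interior of $\{q=1\}$. If $v=\ord(h^\infty)$ in $L^2(J)$, then $v\equiv0$ on $J\times\R$.
\item[(M3)] If the determinant of the symbol of $P$ is bounded away from $0$ near $\rho$, and $Pv\equiv0$ near $\rho$, then $v\equiv0$ near $\rho$. Likewise, over $I$ one has $u_j\equiv0$ off $\Gamma_j$.
\item[(M4)] If $v$ is scalar and $v\equiv0$ near $(x_0,-V_j(x_0))$, then $\int\vartheta\,\overline{u_j}\,v\,dx=\ord(h^\infty)$ for every $\vartheta\in C_c^\infty(I)$ supported close enough to $x_0$.
\end{itemize}
The last fact follows from (M1), because non-stationary phase gives $q^w(\vartheta u_j)=\vartheta u_j+\ord(h^\infty)$ when $q=1$ near the part of $\Gamma_j$ over $\supp\vartheta$.

\subsection{Plan of the paper}
Section~\ref{Sec:Gen} states the general version of Theorem~\ref{thm:1}. Section~\ref{Sec:Exact} estimates exact solutions, and Section~\ref{Sec:Micro} passes to microlocal ones. For Theorem~\ref{thm:1} alone, one may skip Subsection~\ref{Sec:High} and the last paragraph of Subsection~\ref{Sec:Principal}.

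\section{Generalization}\label{Sec:Gen}

\subsection{Setting and asymptotics of the transfer matrix}
From now on $0<\e_1,\e_2\le1$, and
\begin{equation}\label{eq:System2}
P=\begin{pmatrix}hD_x+V_1&\e_1U_1\\ \e_2U_2&hD_x+V_2\end{pmatrix}
\end{equation}
with smooth complex-valued $U_1,U_2$.

\begin{condition}\label{C2}
$U_j$ vanishes at $x=0$ to a finite order $n_j\ge0$, for $j=1,2$.
\end{condition}

Put
\[
\kappa=\frac{\e_1\e_2}h,\qquad \sigma_j=\e_j\dl^{\,n_j-m},\qquad \mu^2=\kappa L_{n_1+n_2-m},\qquad
L_p=\begin{cases}\dl^{\,p+1}&(p<-1),\\ \log(1/h)&(p=-1),\\ 1&(p>-1).\end{cases}
\]
Thus $\mu$ is the parameter $\mu_{m,\til n}$ of \cite{Hi}. A tuple is now normalized if
\begin{equation}\label{eq:normal2}
f_{1,\dir}=u_1\begin{pmatrix}1+\ord(\kappa)\\ \ord(\e_2)\end{pmatrix},\qquad
f_{2,\dir}=u_2\begin{pmatrix}\ord(\e_1)\\ 1+\ord(\kappa)\end{pmatrix},
\end{equation}
and the transfer matrix $T$ is again defined by \eqref{eq:DefT}. Fix $\chi\in C_c^\infty(I;[0,1])$ equal to $1$ near $0$. For a smooth $U$ vanishing to order $n$ at $0$, set
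\begin{equation}\label{eq:tilomega}
\til\omega_{m,n}(h;U,\pm Q)=\dl^{-n-1}\int_I\chi\,Ue^{\pm i\phi/h}\,dx.
\end{equation}

\begin{theorem}[{\cite[Theorem 2]{Hi}}]\label{thm:2}
Let Conditions~\ref{C1} and \ref{C2} hold. There are $h_0,\mu^0>0$ such that, for $0<h<h_0$ and $0<\mu<\mu^0$, normalized tuples exist, and each of them defines a matrix $T$ with $t_{11},t_{22}=1+\ord(\mu^2)$ and
\[
t_{12}=-i\sigma_1\bigl(\til\omega_{m,n_1}(h;U_1,Q)+\ord(\mu^2)\bigr),\qquad
t_{21}=-i\sigma_2\bigl(\til\omega_{m,n_2}(h;U_2,-Q)+\ord(\mu^2)\bigr).
\]
The quantities \eqref{eq:tilomega} are bounded, and independent of $\chi$ modulo $\ord(h^\infty)$.
\end{theorem}

To describe their behavior, let $\theta_l=\frac{s\pi(l+1)}{2(m+1)}$ and $\eta_{m,l}=\frac12\bigl(e^{i\theta_l}+(-1)^le^{(-1)^{m+1}i\theta_l}\bigr)$. If $mn$ is even, then
\begin{equation}\label{eq:even}
\til\omega_{m,n}(h;U,Q)=\frac{2\eta_{m,n}\lambda^{n+1}}{(m+1)\,n!}\,\bm\Gamma\Bigl(\frac{n+1}{m+1}\Bigr)U^{(n)}(0)+\ord(\dl).
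\end{equation}
If $mn$ is odd, then
\begin{equation}\label{eq:odd}
\begin{gathered}
\til\omega_{m,n}(h;U,Q)=\frac{2\eta_{m,n+1}\lambda^{n+2}}{(m+1)(n+1)!}\,\bm\Gamma\Bigl(\frac{n+2}{m+1}\Bigr)B\,\dl+\ord(\dl^3),\\
B=U^{(n+1)}(0)-\frac{(n+1)(n+2)\,Q^{(m+1)}(0)}{(m+1)(m+2)\,Q^{(m)}(0)}\,U^{(n)}(0).
\end{gathered}
\end{equation}
For $-Q$, replace $s$ by $-s$.

\begin{remark}
These formulae correct some misprints in the arXiv version of \cite{Hi}, none of which affects Theorem~\ref{thm:1}. There the prefactor in \eqref{eq:tilomega} reads $\dl^{n-1}$, $Q^{(n)}(0)$ stands in places for $Q^{(m)}(0)$, and a factor $s$ is missing when $m$ is even and $n$ is odd. We write the remainders additively because the leading coefficients can vanish.
\end{remark}

\subsection{Unitarity of the local scattering matrix}
Suppose that
\begin{equation}\label{eq:Herm}
\e_1=\e_2,\qquad U_2=\pm\overline{U_1}.
\end{equation}
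For the upper sign the local scattering matrix is $S=T$. For the lower sign the Hermitian operator is $\diag(1,-1)P$, so the flow on $\Gamma_2$ is reversed. In that case $S$ is the matrix sending $(\alpha_{1,\ell},\alpha_{2,r})$ to $(\alpha_{1,r},\alpha_{2,\ell})$, which exists because $t_{22}\neq0$.

\begin{proposition}[{\cite[Section 2.2]{Hi}}]\label{prop:unitary}
In the setting of Theorem~\ref{thm:2}, assume \eqref{eq:Herm}. Then $S$ is unitary for a suitable normalized tuple.
\end{proposition}

Theorem~\ref{thm:1} is the case $U_1=U_2=1$, $\e_1=\e_2=\e$, $m\ge2$ of these statements. There $\kappa=\mu_1^2$, $\sigma_1=\sigma_2=\mu=\mu_m$, and $\omega_m(h)=\til\omega_{m,0}(h;1,Q)$.

\section{Transfer matrix between exact solutions}\label{Sec:Exact}
We replace $U_j$ by $\chi U_j$, which does not change $P$ near $x=0$. We assume $h\le1/e$ and $\mu\le1$, so that $\kappa\le\mu^2\le1$. In Subsections~\ref{Sec:Bases}--\ref{Sec:High} the order of $U_j$ at $0$ need only be at least $n_j$, and the constants are uniform when $U_1,U_2$ range over bounded subsets of $C_c^\infty(I)$.

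For $w=\diag(u_1,u_2)c$, the equation $Pw=0$ reads
\begin{equation}\label{eq:c}
c'=Ac,\qquad A=\begin{pmatrix}0&a\\ b&0\end{pmatrix},\qquad
a=\frac{\e_1}{ih}U_1e^{i\phi/h},\qquad b=\frac{\e_2}{ih}U_2e^{-i\phi/h}.
\end{equation}
Let $M(x,y)$ be its propagator: $\partial_xM=A(x)M$ and $M(y,y)=\Id$. Since $A$ is traceless, $\det M=1$. Define two bases of exact solutions by
\[
W_\dir(x)=\bigl(w_{1,\dir}(x),w_{2,\dir}(x)\bigr):=\diag(u_1(x),u_2(x))\,M(x,x_\dir)\qquad(\dir=\ell,r).
\]
Then $W_\ell=W_r\Tex$ with $\Tex=M(x_r,x_\ell)$. Matrix-valued $\ord$-terms are read entry by entry.

\begin{proposition}\label{prop:exact}
One has $\int_Ia=\ord(\sigma_1)$, $\int_Ib=\ord(\sigma_2)$, and
\[
\Tex=\Id+\int_IA+\ord\left(\mu^2\begin{pmatrix}1&\sigma_1\\ \sigma_2&1\end{pmatrix}\right).
\]
\end{proposition}

By \eqref{eq:tilomega}, this is the formula of Theorem~\ref{thm:2} with $\Tex$ in place of $T$.

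\subsection{Estimates for the two bases}\label{Sec:Bases}
The product of two off-diagonal matrices is diagonal. In particular,
\[
K(x,y):=\Bigl(\int_y^xA\Bigr)A(y)=\diag\Bigl(b(y)\int_y^xa,\ a(y)\int_y^xb\Bigr).
\]

\begin{lemma}\label{lem:Volterra}
Let $J\subset\bar I$ be a compact interval and $x_0\in J$. Suppose that $\|K(x,y)\|\le k(y)$ whenever $x\in J$ and $y$ lies between $x_0$ and $x$. Put $\theta=\int_Jk$ and $N(x)=\Id+\int_{x_0}^xA$. Then every entry satisfies
\[
|M_{jl}(x,x_0)-N_{jl}(x)|\le\theta e^\theta\sup_J|N_{jl}|\qquad(x\in J).
\]
\end{lemma}

\begin{proof}
Insert the equation $M(x,x_0)=\Id+\int_{x_0}^xA(t)M(t,x_0)\,dt$ into itself and exchange the integrations:
\[
M(x,x_0)=N(x)+\int_{x_0}^xK(x,y)M(y,x_0)\,dy.
\]
As $K$ is diagonal, this is a separate scalar equation for each entry. Gronwall's inequality gives $|M_{jl}|\le e^\theta\sup_J|N_{jl}|$, and we substitute this bound in the integral.
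\end{proof}

The next lemma is a van der Corput type estimate. Write $d(y)=\max(|y|,\dl)$.

\begin{lemma}\label{lem:tail}
Let $0\le n\le m$ and $g\in C^1(\bar I)$. If $x\in\bar I$ and $y$ lies between $0$ and $x$, then
\[
\Bigl|\int_y^xt^ng(t)e^{\pm i\phi(t)/h}\,dt\Bigr|\le C\|g\|_{C^1}\,h\,d(y)^{n-m}.
\]
\end{lemma}

\begin{proof}
We treat $x>0$; the other side is the same. The part of the integral where $t<\dl$ is present only if $d(y)=\dl$, and it is at most $\dl^{n+1}\sup|g|=h\dl^{n-m}\sup|g|$. What remains, if anything, is the integral over $[d(y),x]$. There one integration by parts gives the bound $h\bigl(2\sup|F|+\int|F'|\bigr)$, where
\[
F(t)=\frac{t^ng(t)}{Q(t)}=t^{n-m}\cdot\frac{t^mg(t)}{Q(t)}.
\]
The second factor has $C^1$-norm at most $C\|g\|_{C^1}$. The first is positive and non-increasing, so its supremum and its variation are at most $d(y)^{n-m}$.
\end{proof}

Let $J$ be a fixed compact interval in $\bar I\setminus\{0\}$. For $x,y\in J$, Lemma~\ref{lem:tail} gives $\int_y^xa=\ord(\e_1)$ and $\int_y^xb=\ord(\e_2)$, hence $K=\ord(\kappa)$. By Lemma~\ref{lem:Volterra},
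\begin{equation}\label{eq:side}
M(x,y)=\begin{pmatrix}1+\ord(\kappa)&\ord(\e_1)\\ \ord(\e_2)&1+\ord(\kappa)\end{pmatrix}\qquad(x,y\in J).
\end{equation}
Taking $y=x_\dir$ and using $|u_1|=|u_2|=1$, we see that the $w_{j,\dir}$ satisfy \eqref{eq:normal2}.

\subsection{Passage through the crossing: proof of Proposition~\ref{prop:exact}}\label{Sec:Cross}
Put $\nu_j=\min(n_j,m)$, $\tau_j=\e_j\dl^{\nu_j-m}$ and $p=\nu_1+\nu_2-m$. Then $\mu^2=\kappa L_p$, because $p$ and $n_1+n_2-m$ are either equal or both non-negative. Also $\tau_1\tau_2=\kappa\dl^{p+1}\le\mu^2$.

For $y$ between $0$ and $x$, Lemma~\ref{lem:tail} gives
\[
\Bigl|\int_y^xa\Bigr|\le C\e_1d(y)^{\nu_1-m}\le C\tau_1,\qquad |a(y)|\le C\,\frac{\e_1}h\,d(y)^{\nu_1},
\]
and similarly for $b$. Hence
\[
\|K(x,y)\|\le C\kappa\,d(y)^p,\qquad \int_I\kappa\,d(y)^p\,dy\le C\kappa L_p=C\mu^2.
\]
Lemma~\ref{lem:Volterra} with $x_0=0$ now yields the case $y=0$ of
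\begin{equation}\label{eq:global}
M(x,y)=\Id+\int_y^xA+\ord\left(\mu^2\begin{pmatrix}1&\tau_1\\ \tau_2&1\end{pmatrix}\right)\qquad(x,y\in\bar I).
\end{equation}
For general $y$, write $M(x,y)=M(x,0)M(y,0)^{-1}$. Since $\det M=1$, the inverse is the adjugate, which equals $\Id-\int_0^yA$ up to a remainder of the same form. The cross term $(\int_0^xA)(\int_0^yA)$ is diagonal and $\ord(\tau_1\tau_2)=\ord(\mu^2)$, so multiplying out gives \eqref{eq:global}.

Take $(x,y)=(x_r,x_\ell)$. If $n_1,n_2\le m$, then $\tau_j=\sigma_j$ and the proposition is proved. This covers the setting of Theorem~\ref{thm:1}. In general it is proved for the diagonal entries, for the $(1,2)$-entry if $n_1\le m$, and for the $(2,1)$-entry if $n_2\le m$.

\subsection{Couplings vanishing to an order higher than $m$}\label{Sec:High}
First, if $U\in C_c^\infty(I)$ vanishes at $0$ to order at least $n$, then
\begin{equation}\label{eq:full}
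\int_IUe^{\pm i\phi/h}\,dx=\ord(\dl^{n+1}),
\end{equation}
uniformly for $U$ in bounded sets. For $n\le m$ this is Lemma~\ref{lem:tail}. For $n>m$, an integration by parts replaces $U$ by $\pm ih(U/Q)'$, of order at least $n-m-1$, and we conclude by induction. This gives the bounds on $\int_Ia$ and $\int_Ib$, and the last assertion of Theorem~\ref{thm:2}.

By the symmetry between the indices, it remains to treat the $(2,1)$-entry when $n_2>m$. Here the indefinite integrals of $b$ are of size $\e_2\gg\sigma_2$, because of their boundary terms. We remove these terms by the usual Riccati substitution of WKB theory and argue by induction on $n_2$. Put
\[
\zeta=U_2/Q\in C_c^\infty(I),\qquad z=\e_2\zeta e^{-i\phi/h},\qquad
E(x)=\exp\int_0^xaz=\exp\Bigl(-i\kappa\int_0^xU_1\zeta\Bigr).
\]
Then $b-z'=-\e_2\zeta'e^{-i\phi/h}$, and $E^{\pm1}=1+\ord(\kappa)$ in $C^\infty(\bar I)$. The new unknowns $\hat c_1=E^{-1}c_1$ and $\hat c_2=E(c_2-zc_1)$ satisfy
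\[
\hat c_1'=E^{-2}a\,\hat c_2,\qquad \hat c_2'=E^2(b-z'-az^2)\,\hat c_1.
\]
This is \eqref{eq:c} with the data
\[
\hat\e_1=\e_1,\qquad\hat U_1=E^{-2}U_1,\qquad \hat\e_2=h\e_2,\qquad \hat U_2=E^2(-i\zeta'-\kappa U_1\zeta^2).
\]
The $\hat U_j$ stay bounded in $C_c^\infty(I)$, and we may take $\hat n_1=n_1$ and $\hat n_2=n_2-m-1$. Then $\hat\sigma_2=\sigma_2$. Moreover $\hat\mu^2\le\kappa\le\mu^2$, because $hL_p\le1$ for all $p\ge-m$.

We have $\hat U_2=-i\zeta'+\kappa R$, where $R$ is bounded in $C_c^\infty(I)$ and has order at least $\hat n_2$. So \eqref{eq:full} gives
\[
\int_I\hat b=\int_I(b-z')+\ord(\kappa\sigma_2)=\int_Ib+\ord(\kappa\sigma_2).
\]
Finally, $z$ vanishes at both ends of $I$. The induction hypothesis therefore yields
\[
(\Tex)_{21}=\frac{(\hat T_{\mathrm{ex}})_{21}}{E(x_\ell)E(x_r)}
=(1+\ord(\kappa))\Bigl(\int_I\hat b+\ord(\sigma_2\hat\mu^2)\Bigr)=\int_Ib+\ord(\sigma_2\mu^2).
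\]
This completes the proof of Proposition~\ref{prop:exact}.\qed

\subsection{The principal term}\label{Sec:Principal}
Write $\phi(x)=sx^{m+1}\Phi(x)$ with $\Phi$ smooth and positive, and put $y=x\Phi(x)^{1/(m+1)}$. This is a smooth increasing change of variable, since $y'(0)=1/\lambda$ and $(m+1)y^my'=sQ$. It gives
\[
\int_I\chi Ue^{i\phi/h}\,dx=\int_{-Y}^Yg(y)e^{isy^{m+1}/h}\,dy,\qquad g(y)=(\chi U)(x(y))\,x'(y),
\]
where $g$ is extended by zero and $[-Y,Y]$ contains its support.

For $U=1$ we have $g=\lambda+yg_1(y)$ with $g_1$ smooth. By Lemma~\ref{lem:tail} for the phase $sy^{m+1}$, the second term contributes $\ord(\dl^2)$. The first contributes $\lambda\dl\int_\R e^{ist^{m+1}}dt+\ord(h)$. Now \eqref{eq:omega} follows from the Fresnel integrals
\[
\int_0^\infty e^{\pm it^{m+1}}\,dt=e^{\pm\frac{i\pi}{2(m+1)}}\,\bm\Gamma\Bigl(\frac{m+2}{m+1}\Bigr).
\]
For odd $m\ge3$, write $g=\lambda+g'(0)y+y^2g_2(y)$ instead. The linear term contributes $0$ by parity, and the last term contributes $\ord(\dl^3)$.

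For general $U$ we quote the classical expansion, valid for $g\in C_c^\infty(\R)$ and integers $k\ge2$ (see \cite[Chapter II]{Er}, and also \cite[Section 7.7]{Ho}):
\[
\int_0^\infty g(y)e^{\pm iy^k/h}\,dy\sim\frac1k\sum_{l\ge0}\frac{g^{(l)}(0)}{l!}\,\bm\Gamma\Bigl(\frac{l+1}k\Bigr)e^{\pm\frac{i\pi(l+1)}{2k}}h^{\frac{l+1}k}.
\]
Adding the two half-lines gives
\[
\til\omega_{m,n}(h;U,Q)\sim\frac2{m+1}\sum_{l\ge n}\eta_{m,l}\,\frac{g^{(l)}(0)}{l!}\,\bm\Gamma\Bigl(\frac{l+1}{m+1}\Bigr)\dl^{\,l-n}.
\]
From $x(y)=\lambda y-\frac{Q^{(m+1)}(0)}{(m+1)(m+2)Q^{(m)}(0)}\lambda^2y^2+\ord(y^3)$ we get $g^{(n)}(0)=\lambda^{n+1}U^{(n)}(0)$ and $g^{(n+1)}(0)=\lambda^{n+2}B$. Since $\eta_{m,l}=0$ when $ml$ is odd, \eqref{eq:even} and \eqref{eq:odd} follow.

\section{Completion of the proof}\label{Sec:Micro}

\subsection{Microlocal connection formula}
We keep the cut-off operator $P$. The determinant of its symbol is $(\xi+V_1)(\xi+V_2)+\ord(h)$, so (M3) applies off $\Gamma$. By \eqref{eq:global} and $|\det W_\dir|=1$, both $W_\dir$ and $W_\dir^{-1}$ are $\ord(h^{-1})$ on $\bar I$.

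\begin{proposition}\label{prop:micro}
For small $h$ and $\mu$ the following hold.
\begin{enumerate}
\item[(i)] $w_{j,\dir}\equiv0$ near $\gamma_{3-j,\dir}$.
\item[(ii)] A microlocal solution near an open arc of $\gamma_{j,\dir}$ is $\equiv\alpha w_{j,\dir}$ there, for some $\alpha\in\C$.
\item[(iii)] A microlocal solution near $\rho_0$ is $\equiv W_\ell\alpha$ near $\rho_0$, for some $\alpha\in\C^2$.
\end{enumerate}
In \emph{(ii)} and \emph{(iii)}, $\alpha$ is tempered and unique modulo $\ord(h^\infty)$.
\end{proposition}

All three parts come from the next lemma.

\begin{lemma}\label{lem:cut}
Let $J$ be an open interval with $\bar J\subset I$, let $\Sigma$ be a connected component of $\Gamma\cap(\bar J\times\R)$, and let $\psi$ be a microlocal solution near $\Sigma$. Choose $q\in C_c^\infty(T^*I)$ supported where $P\psi\equiv0$, equal to $1$ near $\Sigma$, and equal to $0$ near the other component if there is one. Then, for $\dir=\ell$ or $r$, there is a tempered $\alpha\in\C^2$ with
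\[
q^w\psi=W_\dir\alpha+\ord(h^\infty)\quad\text{in }L^2(J).
\]
In particular $\psi\equiv W_\dir\alpha$ near $\Sigma\cap(J\times\R)$.
\end{lemma}

\begin{proof}
Over $\bar J$ the support of $dq$ misses $\Gamma$, so $\psi\equiv0$ there by (M3). Hence (M1) gives
\[
Pq^w\psi=q^wP\psi+[P,q^w]\psi=\ord(h^\infty)\quad\text{in }L^2(J).
\]
Put $v=W_\dir^{-1}q^w\psi$. Since $PW_\dir=0$, we have $hD_xv=W_\dir^{-1}Pq^w\psi=\ord(h^\infty)$ in $L^2(J)$. Take for $\alpha$ the mean of $v$ over $J$. The last assertion follows from (M2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:micro}]
(i) We treat $\psi=w_{1,\ell}$; the other cases are symmetric. Take $J$ with $\bar J\subset\,]x_\ell,0[$, large enough to contain an interval $J'$ whose closure lies to the left of $\supp\chi$. Apply the lemma with $\Sigma\subset\Gamma_2$ and $\dir=\ell$. Near $\bar J'$ we have $W_\ell=\diag(u_1,u_2)$, so there $\psi\equiv0$ off $\Gamma_1$. By (M1), $q^w\psi=\ord(h^\infty)$ in $L^2(J')$, which forces $\alpha=\ord(h^\infty)$. Thus $\psi\equiv0$ on the part of $\gamma_{2,\ell}$ over $J$, and such intervals $J$ exhaust $]x_\ell,0[$.

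(ii) On each compact subarc, existence follows from the lemma and (i). Suppose that $\alpha w_{j,\dir}\equiv0$ near one point of $\gamma_{j,\dir}$. Apply (M4) to the $j$-th component, with $\vartheta\ge0$ and $\int\vartheta=1$:
\[
\alpha\int\vartheta(x)M_{jj}(x,x_\dir)\,dx=\ord(h^\infty).
\]
The integral is $1+\ord(\mu^2)$ by \eqref{eq:global}, so $\alpha=\ord(h^\infty)$. This proves uniqueness, and shows that the constants found on overlapping subarcs agree.

(iii) Apply the lemma with a small interval $J\ni0$. Then $\Gamma\cap(\bar J\times\R)$ is connected, and it lies in any given neighborhood of $\rho_0$ once $J$ is small. Uniqueness follows from (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The tuple $(w_{j,\dir})$ is normalized by \eqref{eq:side}. By (iii), the microlocal solutions near $\rho_0$ are exactly the families
\[
\psi\equiv W_\ell\alpha=W_r(\Tex\alpha)
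\]
with $\alpha\in\C^2$ tempered. By (i) and (ii), the coefficients of $\psi$ on the left and right branches are the entries of $\alpha$ and of $\Tex\alpha$. So $T=\Tex$ for this tuple, and Proposition~\ref{prop:exact} gives the formula.

Let $(f_{j,\dir})$ be any normalized tuple. By (ii), $f_{j,\dir}\equiv\beta_{j,\dir}w_{j,\dir}$ on $\gamma_{j,\dir}$ near $\rho_0$. Applying (M4) as above, with \eqref{eq:normal2} for both tuples, shows that we may take $\beta_{j,\dir}=1+\ord(\kappa)$. Then
\[
T=\diag(\beta_{1,r},\beta_{2,r})^{-1}\,\Tex\,\diag(\beta_{1,\ell},\beta_{2,\ell}).
\]
Since $\kappa\le\mu^2$ and the quantities \eqref{eq:tilomega} are bounded, this matrix satisfies the same formula.
\end{proof}

\begin{remark}
The $w_{j,\dir}$ solve the original system near $0$. To have a normalized tuple for the original system over all of $I$, continue them as its exact solutions. The proof of \eqref{eq:side} does not use the cut-off, so \eqref{eq:normal2} persists, and $T$ is unchanged.
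\end{remark}

\subsection{Unitarity}
Assume \eqref{eq:Herm}, which the real cut-off $\chi$ preserves. Then $b=\mp\bar a$, so every solution of \eqref{eq:c} satisfies
\[
\bigl(|c_1|^2\pm|c_2|^2\bigr)'=2\operatorname{Re}\bigl(a\,c_2\overline{c_1}-\bar a\,c_1\overline{c_2}\bigr)=0.
\]
For the tuple $(w_{j,\dir})$, where $T=M(x_r,x_\ell)$, this says that
\[
|\alpha_{1,r}|^2\pm|\alpha_{2,r}|^2=|\alpha_{1,\ell}|^2\pm|\alpha_{2,\ell}|^2.
\]
With either sign, this identity expresses that $S$ preserves the norm of $\C^2$. This proves Proposition~\ref{prop:unitary}, and completes the proof of Theorem~\ref{thm:1}.\qed

\end{document}
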